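\documentclass[reprint,amsmath,amssymb,prl,aps]{revtex4-1}
\usepackage{bm}
\begin{document}

\title{Disorder-Independent Josephson Arrays of Bose-Einstein Condensates in a Driven Magnetic Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that a grooved magnetic film, combined with spatially uniform rotating and radiofrequency fields, can hold connected arrays of Bose-Einstein condensates with chain, square, triangular, honeycomb or kagome geometry. In the Thomas-Fermi regime the trap bottoms, barrier heights and Josephson couplings are exactly independent of errors in the positions, widths, depths and magnetization of straight grooves, even when the errors are of order unity. The reason is that such errors deform the array conformally. We prove two-sided bounds on the couplings for the full Gross-Pitaevskii equation and for errors that vary along the grooves. In contrast, no static or time-averaged lattice above a grooved film can bring condensates in different periods into contact without releasing them.
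\end{abstract}
\maketitle

Bose-Einstein condensates (BECs) joined by weak links form Josephson junction arrays, which have been used in optical lattices to study coherent transport \cite{Cataliotti} and vortex proliferation \cite{Schweikhard}. Permanent magnetic films offer a route to such arrays without laser light. Jose \textit{et al.} \cite{Jose} produced about 100 condensates of $^{87}$Rb above a grooved film of period 10~$\mu$m, with trap bottoms equal to within $\pm0.4$~kHz, and this array was later characterized in more detail \cite{Surendran}. Film patterns have since been designed for many two-dimensional geometries \cite{LaRooij}, building on the optimization method of Ref.~\cite{Schmied}. Atoms have also been held for 0.4--1.7~ms in a triangular lattice of period 0.7~$\mu$m \cite{Wang}.

These condensates, however, are isolated from each other, and to our knowledge no coupled array has been made in a permanent magnetic lattice. The usual plan is to shrink the period until atoms tunnel \cite{Tran}. Tunneling depends exponentially on the width and height of each barrier, so the pattern must be accurate to about 1--2\% \cite{Jose,Romero}. Current modulation \cite{Trebbia}, radiofrequency (RF) dressing \cite{vanEs} and time averaging \cite{Romero,Sackett} make atom-chip traps less sensitive to stray fields, but they do not fix the couplings between traps.

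In this Letter we show that the one-dimensional film of Ref.~\cite{Jose} can support connected arrays of complex geometry whose couplings do not depend on how the grooves are placed, sized or magnetized. The independence is exact in the Thomas-Fermi (TF) regime, and we bound the corrections outside it. The work is theoretical and reports no measurement or simulation. As in Ref.~\cite{Jose}, we assume that the atoms follow one internal state adiabatically and we treat their interactions in mean-field theory.

Several ingredients are known. Two-dimensional magnetic traps can be described by holomorphic functions \cite{Davis}, and the conformal invariance of sheet conductance underlies the van der Pauw method \cite{Pauw}. RF lattices in static fields were proposed in Refs.~\cite{Courteille,Sinuco}. Our two-tone drive is a magnetic version of the optical scheme of Nascimbene \textit{et al.} \cite{Nascimbene}, who found its Bessel amplitude and its space-time symmetry. Our pulsed drives use the $k$-space method of magnetic resonance \cite{Pauly}, which is related to the pulsed-gradient lattices of Ref.~\cite{Luo}. What is new is that the drive and the film together make the whole Josephson network independent of the groove errors.

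We take the film to lie below $z=0$ with grooves along $x$. By \emph{straight grooves} we mean any magnetization that is independent of $x$. The static field $\bm b$ then has $b_x=0$, and $\nabla\cdot\bm b=0$ and $\nabla\times\bm b=0$ are the Cauchy-Riemann equations for
\begin{equation}\label{f}
f(w)=b_z+ib_y\equiv b\,e^{i\alpha},\qquad w=y+iz .
\end{equation}
Far enough from a perfect film of period $a=2\pi/k$, $f=b_0e^{ikw}$. We call the $(b_y,b_z)$ plane the field plane. Moving along the chip by one period carries $f$ once around its origin, and the origin itself corresponds to $z=\infty$.

The isolation of the condensates in Ref.~\cite{Jose} cannot be removed by adjusting the bias. For any uniform field $\bm B(t)$, static or slowly varying, the time-averaged potential of a low-field seeker is $V\propto\langle|\bm b+\bm B(t)|\rangle$. Above any periodic straight grooves, $f$ is holomorphic in $\zeta=e^{ikw}$ for $|\zeta|<1$. Since $V$ is a convex function of $f$, it is subharmonic in $\zeta$ (compare Ref.~\cite{Wing}). A TF cloud of chemical potential $\mu$ that connects a site to its copy in the next period contains a closed curve around $\zeta=0$ on which $V<\mu$. By the maximum principle $V<\mu$ everywhere inside this curve, including $z=\infty$, so the cloud is not trapped. The barrier between periods is therefore never lower than the trap depth.

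To escape this constraint we apply the uniform field
\begin{equation}\label{drive}
\begin{split}
\bm B(t)&=(B_x(t),\ \beta\sin\vartheta(t),\ \beta\cos\vartheta(t)),\\
\gamma B_x(t)&=-\dot\vartheta+2\,\mathrm{Re}[A(t)e^{i\omega t}],\qquad \omega=\gamma\beta ,
\end{split}
\end{equation}
to atoms of spin $F=1$ with Zeeman energy $\hbar\gamma\bm F\cdot(\bm b+\bm B)$. The smooth functions $e^{i\vartheta}$, $A$ and $e^{i\omega t}$ have a common period $T$, and $e^{i\vartheta}$ has zero mean. An atom at rest knows its position only through the local value of $\bm b$. Its quasienergy, which is the adiabatic potential for slow motion, is thus a function $\Phi(\bm b)$ fixed by the drive alone. This holds at any drive strength and in the presence of the quadratic Zeeman effect.

For the explicit form of $\Phi$ we write the spinor as $e^{i\vartheta F_x}e^{-i\omega tF_z}e^{i\theta F_z}\chi$, where $\dot\theta=-\gamma b\cos(\alpha-\vartheta)$. All three factors are periodic. The first turns the bias into $\omega F_z$ and cancels the term $-\dot\vartheta F_x$. The second removes $\omega F_z$, and the third removes the component of $\bm b$ along the bias. The Hamiltonian of $\chi$ is then
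\begin{equation}
\tfrac{\hbar}{2}\,[A(t)e^{i\theta(t)}F_-+\mathrm{h.c.}]
\end{equation}
plus terms oscillating at $\omega$ and $2\omega$, which include any stray $b_x$. One integration by parts shows that the oscillating terms change the propagator over a period by $O(1/\omega)$. By the Dyson expansion, replacing the remaining term by its time average changes that propagator by at most $(\int_0^T|A|\,dt)^2$. For a strong bias and a weak RF field the lowest dressed state therefore has
\begin{equation}\label{Phi}
\Phi=-\hbar|W|,\qquad W=\frac1T\int_0^T A(t)\,e^{i\theta(t)}\,dt .
\end{equation}
This state has $\langle F_z\rangle=0$ in the frame of $\chi$. Its geometric vector potential vanishes at this order, and we neglect it. The geometric scalar potential is retained below.

For uniform rotation, $\vartheta=\Omega t$, we have $\theta=X\sin(\alpha-\Omega t)$ with $X=\gamma b/\Omega$. Two RF tones, $A=A_+e^{iN\Omega t}+(-1)^NA_-e^{-iN\Omega t}$ with $A_+>A_->0$, give
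\begin{equation}\label{chain}
W=J_N(X)\,(A_+e^{iN\alpha}+A_-e^{-iN\alpha}).
\end{equation}
The first maximum of the Bessel function $J_N$ selects a height above the film, and at that height there is a chain of $2N$ wells per period. The ratio of barrier to depth is $2A_-/(A_++A_-)$. It can take any value between 0 and 1, so neighboring condensates can touch while remaining trapped. If $\omega/N\Omega$ is an odd integer, $B_x$ has period $\pi/N\Omega$, and the rotation $\alpha\to\alpha+\pi/N$ is equivalent to a shift of time. All wells and barriers of $\Phi$ are then identical at any drive strength.

\begin{table}[b]
\caption{\label{tab}Two-dimensional arrays from a grooved film. Here $\theta_j=X\sin(\alpha-2\pi j/3)$ for $j=0,1,2$, $\lambda=e^{2\pi i/3}$, $p=X\sin\alpha$ and $q=X\cos\alpha$. The last columns give $|W|/A_0$ at the wells and at the saddles between them. Escape requires crossing $W=0$. The honeycomb network lies in $W<0$, and nodal lines separate it from isolated wells at the hexagon centers. The kagome values follow from $|W/A_0|^2=(\cos2\tau-\cos\tau\cos v)^2+3\sin^2\tau\sin^2v$, where $\theta_{0,1}=\tau\mp v$. The saddle is at $v=0$, $\cos\tau=1/4$.}
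\begin{ruledtabular}
\begin{tabular}{llcc}
Geometry & $W/A_0$ & Well & Saddle\\
\hline
Square & $\sin p+i\sin q$ & $\sqrt2$ & 1\\
Triangular & $\sum_j\lambda^je^{i\theta_j}$ & 3 & 1\\
Honeycomb & $\sum_j\cos\theta_j$ & $3/2$ & 1\\
Kagome & $\sum_j\lambda^j\cos\theta_j$ & 2 & $9/8$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Short RF pulses give two-dimensional arrays. Because $\theta(t)=\bm\kappa(t)\cdot\bm b$ is linear in the field, a pulse at time $t_j$ adds a plane wave $e^{i\bm\kappa(t_j)\cdot\bm b}$ to $W$. Three, four or six pulses per rotation produce the lattices of Table~\ref{tab} in any bounded part of the field plane. Steering the bias so that $\bm\kappa(t)$ visits other points makes $W$ an arbitrary trigonometric polynomial. In real space each array is a ribbon of tubes parallel to the grooves. Its spacing shrinks toward the film, as in a conformal crystal \cite{Rothen}.

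We now let the film be imperfect. Let $\Sigma$ be a bounded region of the field plane containing the wells of interest, with $\alpha$ unwrapped if the array spans several periods. We call a film \emph{admissible} if, at each $x$, the map $(y,z)\mapsto(b_y,b_z)$ is a diffeomorphism from some region of space onto $\Sigma$. This is a weak requirement. Suppose that straight grooves give
\begin{equation}\label{s}
f=b_0\exp\{ik[w+s(w)]\}
\end{equation}
with $|s'|<1$ in a horizontal strip. Then $w\mapsto w+s(w)$ is one-to-one there, since $|s(w_1)-s(w_2)|<|w_1-w_2|$. By Rouch\'e's theorem its image contains every point of the strip farther than $\sup|s|$ from the edges. Such a film need not be periodic, and its sites may be displaced by a large fraction of their spacing.

To define the couplings, we fix a contact in each well of $\Sigma$, for example a small disk or a line across the channel. Let $D$ be the volume that is mapped onto $\Sigma$ over a length $L$ of the grooves. Imposing small phases $\varphi_j$ on the contacts of a condensate of density $n$ costs, to second order, the energy \cite{Leggett}
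\begin{equation}\label{E}
\mathcal E=\frac{\hbar^2}{2M}\inf_\varphi\int_D n|\nabla\varphi|^2d^3r\equiv\frac12\sum_{i<j}E_{ij}(\varphi_i-\varphi_j)^2 .
\end{equation}
Here $M$ is the atomic mass, and the infimum is over Lipschitz functions equal to $\varphi_j$ on contact $j$. The $E_{ij}$ are the Josephson couplings, that is, the inverse inductances of the links. We compare $\mathcal E$ with
\begin{equation}\label{E0}
\mathcal E_0[\nu]=\frac{\hbar^2L}{2M}\inf_\varphi\int_\Sigma\nu\,|\nabla_b\varphi|^2d^2b ,
\end{equation}
where $\nabla_b$ is the gradient in the field plane. We also define $\nu_\mu=\max(\mu-\Phi,0)/g$, where $g>0$ is the interaction constant and $\Phi$ is evaluated at $b_x=0$. Neither $\mathcal E_0$ nor $\nu_\mu$ refers to the film.

Our main result is that, for every uniform drive and every admissible film with straight grooves, the TF condensate in the potential $\Phi$ obeys
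\begin{equation}\label{main}
n(\bm r)=\nu_\mu(\bm b(\bm r)),\qquad \mathcal E=\mathcal E_0[\nu_\mu].
\end{equation}
The first equality is the TF law. It shows that the trap bottoms, barrier heights and peak densities are the same for all these films. For the second, $n$ is independent of $x$, so any $x$ dependence of $\varphi$ only raises the energy. Since $f$ is holomorphic,
\begin{equation}\label{conf}
|\nabla\varphi|^2=|f'|^2|\nabla_b\varphi|^2,\qquad dy\,dz=d^2b/|f'|^2 .
\end{equation}
The factor $|f'|^2$, which carries all information about the film, cancels, and this proves Eq.~(\ref{main}). Every $E_{ij}$ is thus independent of the groove errors to all orders. Links related by a symmetry of $\Phi$ and of the contacts have exactly equal couplings, however unequal their lengths in space. The proof uses only that $n$ is a function of the local potential. It therefore also covers the finite-temperature model of Ref.~\cite{Jose}, with $n$ the condensate density.

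We next drop both the TF approximation and the assumption of straight grooves. Let $n=\psi^2$, where $\psi>0$ solves the Gross-Pitaevskii equation
\begin{equation}\label{GP}
-\frac{\hbar^2}{2M}\nabla^2\psi+[\Phi+u+g\psi^2]\psi=\mu\psi .
\end{equation}
The term $u(\bm r)$ collects everything that is not a function of $(b_y,b_z)$, such as the geometric scalar potential and any effect of $b_x$. Suppose that Eq.~(\ref{GP}) holds, with $|\nabla\Phi|\le\Lambda$ and $|u|\le u_0$, within a distance $R=(\pi^2\hbar^2/M\Lambda)^{1/3}$ of $D$. Let $\sigma_1\ge\sigma_2$ be the singular values of the matrix $\partial_ib_j$ with $i,j\in\{y,z\}$, and let $G=(\sigma_1+\sigma_2)/2$. The variation along the grooves is measured by $\eta=\sup_D|\partial_x\bm b|/G$. For every admissible film with $\eta\le1/2$ we prove that
\begin{equation}\label{bound}
(1-\eta)\,\mathcal E_0[\nu_{\mu-\delta}]\le\mathcal E\le(1+2\eta)\,\mathcal E_0[\nu_\mu+\delta/g],
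\end{equation}
where
\begin{equation}\label{delta}
\delta=\tfrac32\,(\pi^2\hbar^2\Lambda^2/M)^{1/3}+u_0 .
\end{equation}

We first bound the density by a standard comparison method. Fix $\bm r_0$ in $D$, let $\Phi_0$ be the value of $\Phi$ there, and consider the ball $\rho=|\bm r-\bm r_0|<R$. In this ball $|\Phi+u-\Phi_0|\le\Lambda R+u_0$.

For the lower bound take $h_1=\sin(\pi\rho/R)/(\pi\rho/R)$, which satisfies $\nabla^2h_1=-\pi^2h_1/R^2$. The ratio $\psi/h_1$ attains its minimum at an interior point $\bm r_1$, where $\nabla^2\psi/\psi\ge-\pi^2/R^2$. Since $h_1\le h_1(\bm r_0)=1$, we have $\psi(\bm r_0)\ge\psi(\bm r_1)$. Equation (\ref{GP}) at $\bm r_1$ then gives
\[
gn(\bm r_0)\ge\mu-\Phi_0-\Lambda R-u_0-\frac{\pi^2\hbar^2}{2MR^2}=\mu-\Phi_0-\delta .
\]

For the upper bound take $h_2=1-\rho^2/R^2$. At the maximum of $h_2\psi$, the function $\psi$ touches a multiple of $1/h_2$ from below, so
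\[
\frac{\nabla^2\psi}{\psi}\le h_2\nabla^2\frac1{h_2}=\frac{6h_2+8(1-h_2)}{R^2h_2^2}\le\frac{\pi^2}{R^2h_2^2}.
\]
Equation (\ref{GP}) at that point gives $gh_2^2\psi^2\le\max(\mu-\Phi_0,0)+\delta$, and $gn(\bm r_0)$ is at most the left side. Hence $\nu_{\mu-\delta}\le n\le\nu_\mu+\delta/g$ throughout $D$.

It remains to change variables in each plane of constant $x$. The matrix $\partial_ib_j$ is symmetric with trace $-\partial_xb_x$. Its trace is smaller in magnitude than $2G$, so its eigenvalues have opposite signs and $\sigma_1-\sigma_2\le\eta G$. The area element is $d^2b/\sigma_1\sigma_2$. Any trial phase has $|\nabla\varphi|^2\ge\sigma_2^2|\nabla_b\varphi|^2$, which gives the lower factor
\[
\frac{\sigma_2}{\sigma_1}\ge\frac{2-\eta}{2+\eta}\ge1-\eta .
\]
A trial phase that depends only on $(b_y,b_z)$ has $|\nabla\varphi|^2\le(\sigma_1^2+\eta^2G^2)|\nabla_b\varphi|^2$, which gives the upper factor
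\[
\frac{(2+\eta)^2+4\eta^2}{4-\eta^2}\le1+2\eta .
\]
Since $\mathcal E_0$ increases with $\nu$, Eq.~(\ref{bound}) follows.

As $\eta,\delta\to0$ the upper bound tends to $\mathcal E_0[\nu_\mu]$, as is seen by inserting a near-minimizer. The lower bound does so too, except at jumps of the monotone function $\mu\mapsto\mathcal E_0[\nu_\mu]$, of which there are at most countably many. If the film and its errors are enlarged together, the first term of $\delta$ falls as $a^{-2/3}$ and the geometric potential falls as $a^{-2}$. The invariance thus improves for coarser films.

For small errors in straight grooves there is also a bound that holds at any interaction strength, including the tunneling regime. The geometric scalar potential is quadratic in the field gradient and has the form $(\hbar^2/2M)|f'|^2m(\bm b)$ with $m\ge0$. We remove it from $u$ and write Eq.~(\ref{GP}) in the field plane as
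\begin{equation}\label{GPb}
\frac{\hbar^2|f'|^2}{2M}\,\mathcal L\psi=(\mu-\Phi-u-g\psi^2)\psi ,
\end{equation}
with $\mathcal L=-\nabla_b^2+m$, $u$ independent of $x$, and hard walls on the boundary of $\Sigma$. Let $\mathcal E_{\rm p}(\mu)$ be the energy (\ref{E}) for a perfect film with $u=0$. Suppose that at each point of $\Sigma$ the value of $|f'|^2$ is within a factor $1\pm\epsilon$ of its perfect value. With $V_0=\Phi_{\max}-\Phi_{\min}$ on $\Sigma$ and $\Delta=\epsilon V_0+u_0$,
\begin{equation}\label{small}
\mathcal E_{\rm p}(\mu-\Delta)\le\mathcal E(\mu)\le\mathcal E_{\rm p}(\mu+\Delta)
\end{equation}
whenever $\mu+\Delta\le\Phi_{\max}$.

To see this, let $\psi_\pm$ be the perfect-film ground states at $\mu\pm\Delta$. If $\psi_-$ vanishes the lower bound is trivial. Otherwise, evaluating the equation at the maximum of $\psi_\pm$ shows that $g\psi_\pm^2\le\mu\pm\Delta-\Phi_{\min}$. The quantity $\mu\pm\Delta-\Phi-g\psi_\pm^2$ therefore lies between $-V_0$ and $V_0$, and multiplying it by a factor within $1\pm\epsilon$ changes it by at most $\epsilon V_0$. It follows that $\psi_+$ is a supersolution and $\psi_-$ a subsolution of Eq.~(\ref{GPb}). Now consider the integral of $\psi_+\mathcal L\psi-\psi\mathcal L\psi_+$ over the set where $\psi>\psi_+$. It is non-negative by Green's formula, while the equations make the integrand negative, so this set is empty (compare Ref.~\cite{Brezis}). In the same way $\psi\ge\psi_-$. Equations (\ref{conf}) and (\ref{E0}) then give Eq.~(\ref{small}).

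As a check on Eq.~(\ref{main}), set $A_-=0$, so that the chain becomes a smooth sheet. Take radial contacts separated by an angle $\alpha_{12}$. The minimizer in Eq.~(\ref{E0}) is linear in $\alpha$, and
\begin{equation}
E_{12}=\frac{\hbar^2L}{M\alpha_{12}}\int\nu_\mu\,\frac{db}{b}.
\end{equation}
In real space, a perfect film gives a link of length $\alpha_{12}/k$ and column density $k^{-1}\int\nu_\mu\,db/b$. The elementary formula for a uniform channel then gives the same $E_{12}$ for every $k$. An error that lengthens a link also thickens it by the same factor. Atom numbers and critical currents do change under this stretching, and no invariance is claimed for them.

We finally estimate the scales for the chip of Ref.~\cite{Jose}. Its radial frequency of 7.3~kHz and trap bottom of 7.0~G imply $b\approx3.4$~G at $z=8~\mu$m. We take $N=2$, $\Omega/2\pi=100$~kHz and $\omega/2\pi=5.0$~MHz, so that $\beta=7.1$~G. The maximum $J_2=0.486$ at $X=3.05$ then lies at $b=0.44$~G, or $z\approx11~\mu$m. The chain has four condensates per period, 2.5~$\mu$m apart. With $A_+/2\pi=29$~kHz and $A_-/2\pi=2$~kHz, Eq.~(\ref{chain}) gives a depth of 15~kHz and barriers of 2~kHz.

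Gravity, the quadratic Zeeman effect and the finite value of $\omega$ each alter this potential by several kHz and must be included in a detailed design. The last two belong to $\Phi$. So does gravity, apart from a remainder of 2.1~kHz/$\mu$m times $\mathrm{Im}\,s$, because $z=k^{-1}\ln(b_0/b)-\mathrm{Im}\,s$. For gross errors this remainder must be compensated. Suppose instead that groove errors change the field by 0.6~mG over a distance of order $a$, which is the size of the variation measured in Ref.~\cite{Jose} and corresponds to a Zeeman energy of 0.4~kHz. The sites then move by about 2~nm, and the wells and saddles shift by about 5~Hz, entirely through gravity. With $\epsilon\approx3\times10^{-3}$, Eq.~(\ref{small}) limits the effect on the couplings to that of a change of about 50~Hz in $\mu$. For this chip Eq.~(\ref{delta}) is too conservative to be useful, and films of longer period are needed to enter the TF regime deeply. We have assumed perfectly uniform drive fields and have not analyzed loading or heating by the drive.

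Such arrays are suited to studies of frustration-free XY ordering and vortex proliferation \cite{Schweikhard} on lattices of complex geometry, because these depend on the couplings $E_{ij}$. The geometry is set by a waveform, so one chip serves for all the lattices in Table~\ref{tab}. Site-resolved RF spectroscopy \cite{Jose} could test the protection directly on a film with deliberately irregular grooves.

In conclusion, uniform rotating and RF fields turn the isolated condensates of a grooved magnetic film into connected arrays of selectable geometry, which no static or time-averaged bias can do. In the TF regime the wells, barriers and Josephson couplings of these arrays are exactly independent of errors in straight grooves. Equations (\ref{bound}) and (\ref{small}) bound the corrections from kinetic energy and from roughness along the grooves.

\end{document}
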